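\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\dT}{d_{\mathcal{T}}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp volume and heat kernel asymptotics\\for the continuum random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constants in the prefactor and in the exponent, the largest and smallest values of the heat kernel of the continuum random tree over pairs of points at a given distance. The estimates hold almost surely, for all distances and all small times at once. On the diagonal the two extremes have orders $t^{-2/3}(\ln t^{-1})^{1/3}$ and $t^{-2/3}(\ln t^{-1})^{-1}$, and at typical points there are laws of the iterated logarithm with the same exponents. Off the diagonal we prove a Varadhan formula: $t^{1/2}\ln p_t(x,y)$ converges uniformly to $-\kappa\, d(x,y)^{3/2}$, with $\kappa$ deterministic. We also find the exact constants in the global fluctuations of the volume of balls.
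\end{abstract}

\section{Introduction}

Let $(\T,\dT,\mu)$ be Aldous' continuum random tree (CRT) \cite{Aldous}, normalised so that it is coded by a standard Brownian excursion of length one, and let $\PP$ be the underlying probability measure. Brownian motion on $\T$ was constructed by Krebs \cite{Krebs}. Croydon \cite{CroydonCRT} showed that it has a transition density $p_t(x,y)$ and that, almost surely, for small $t$ and all $x,y\in\T$,
\begin{equation}\label{old}
c\,t^{-2/3}L^{-\theta_1}e^{-Cv(\ln_1(d/t))^{\theta_2}}\leq p_t(x,y)\leq C\,t^{-2/3}L^{1/3}e^{-cv(\ln_1(d/t))^{-\theta_3}}.
\end{equation}
Here $d=\dT(x,y)$, $\ln_1=1\vee\ln$, the $\theta_i$ are positive exponents, and
\[L:=\ln t^{-1},\qquad v:=(d^3/t)^{1/2}.\]
The symbols $L$ and $v$ keep this meaning throughout. The bounds (\ref{old}) come from inserting volume estimates into the general theory of \cite{CroydonLMS}. It is also proved in \cite{CroydonCRT} that some logarithmic correction is needed on the diagonal. That paper leaves open the size of the correction, and whether any is needed in the exponent. The present article answers both questions.

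We start with the volume of the open balls $B(x,r)$. In \cite{CroydonCRT} the largest volume is shown to have order $r^2\ln r^{-1}$, and the smallest is conjectured to have order $r^2/\ln r^{-1}$. Duquesne and Wang \cite{DW} proved this conjecture, and obtained both orders with deterministic upper and lower constants. In fact both ratios converge.

\begin{thm}\label{volume}
$\PP$-a.s.,
\[\lim_{r\to0}\frac{\sup_{x\in\T}\mu(B(x,r))}{r^2\ln r^{-1}}=\frac{16}{\pi^2},\qquad
\lim_{r\to0}\frac{\inf_{x\in\T}\mu(B(x,r))}{r^2(\ln r^{-1})^{-1}}=1.\]
\end{thm}

Our main result replaces (\ref{old}) by bounds that are attained at every small time and at every distance. Set
\[\Phi_-:=\min\{v,\;v^2/L\},\qquad \Phi_+:=\max\{v,\;v^{2/5}L^{3/5}\}.\]

\begin{thm}\label{main}
There are deterministic constants $c,C\in(0,\infty)$ and a $\PP$-a.s.\ positive random variable $t_0$ such that, for all $t\in(0,t_0)$ and $d\in[0,\diam\T]$,
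\begin{align}
c\,t^{-2/3}L^{1/3}e^{-C\Phi_-}&\leq\sup_{\dT(x,y)=d}p_t(x,y)\leq C\,t^{-2/3}L^{1/3}e^{-c\Phi_-},\label{supenv}\\
c\,t^{-2/3}L^{-1}e^{-C\Phi_+}&\leq\inf_{\dT(x,y)=d}p_t(x,y)\leq C\,t^{-2/3}L^{-1}e^{-c\Phi_+}.\label{infenv}
\end{align}
\end{thm}

The behaviour changes at $v=L$, that is, at distance $t^{1/3}L^{2/3}$. Beyond this distance $\Phi_-=\Phi_+=v$, and the sub-Gaussian estimate holds for all pairs of points with no logarithmic correction. Taking $d=0$ gives the global on-diagonal fluctuations.

\begin{cor}\label{diag}
$\PP$-a.s., as $t\to0$,
\[\sup_{x\in\T}p_t(x,x)\asymp t^{-2/3}(\ln t^{-1})^{1/3},\qquad \inf_{x\in\T}p_t(x,x)\asymp t^{-2/3}(\ln t^{-1})^{-1}.\]
\end{cor}

For comparison, Theorem 1.5 of \cite{CroydonCRT} places $t^{2/3}\sup_xp_t(x,x)$ between $(\ln L)^{-14}$ and $L^{1/3}$, and $t^{2/3}\inf_xp_t(x,x)$ between a negative power of $L$ and $L^{-1/3}$. The exponent $-1/3$ is the one that volume growth suggests, but it is not the true one. The reason is that, at a probabilistic cost $e^{-O(\lambda)}$, the tree can multiply both the volume of a ball and the conductance across it by $\lambda$.

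Beyond the distance $t^{1/3}L^{2/3}$ we also identify the constant in the exponent. It is expressed through a Lyapunov exponent $\gamma\in(0,\infty)$, defined at (\ref{gamma}) as a mean capacity.

\begin{thm}\label{varadhan}
Let $\kappa:=2(\gamma/3)^{3/2}$. $\PP$-a.s., $v^{-1}\ln p_t(x,y)\to-\kappa$ along every sequence of triples $(t,x,y)$ for which $t\to0$ and $v/L\to\infty$, where $d=\dT(x,y)$. Moreover, $\PP$-a.s.,
\[\lim_{t\to0}\;\sup_{x,y\in\T}\left|t^{1/2}\ln p_t(x,y)+\kappa\,\dT(x,y)^{3/2}\right|=0.\]
\end{thm}

Our last theorem concerns typical points. There, Theorem 1.6 of \cite{CroydonCRT} bounds $t^{2/3}p_t(x,x)$ between $(\ln L)^{-14}$ and $(\ln L)^{1/3}$, and shows that it is $O((\ln L)^{-1/3})$ along a sequence of times.

\begin{thm}\label{local}
There are deterministic constants $a_+,a_-\in(0,\infty)$ such that, $\PP$-a.s., for $\mu$-a.e.\ $x\in\T$,
\[\limsup_{t\to0}\frac{p_t(x,x)}{t^{-2/3}(\ln\ln t^{-1})^{1/3}}=a_+,\qquad
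\liminf_{t\to0}\frac{p_t(x,x)}{t^{-2/3}(\ln\ln t^{-1})^{-1}}=a_-.\]
\end{thm}

We have no closed form for $\gamma$ or $a_\pm$, and we do not prove that the ratios in Corollary \ref{diag} converge.

Several related results should be mentioned; see \cite{ACK} for a survey. The annealed on-diagonal asymptotics of the CRT were found by Croydon and Hambly \cite{CH}. For the incipient infinite cluster on a tree, Barlow and Kumagai \cite{BK} proved annealed sub-Gaussian bounds, and quenched log-logarithmic bounds whose exponents do not match. General criteria for such fluctuations on random graphs are given by Fan, Huang and Kumagai \cite{FHK}. For the one-dimensional Bouchaud trap model, the order of the upper on-diagonal fluctuations is known (\cite{ACK}, Section 5). With trap index $1/2$ its exponent is the $1/3$ of Theorem \ref{local}. Theorem \ref{varadhan} contrasts with Kumagai's result \cite{Kumagai} that on the Sierpinski gasket the corresponding limit does not exist.

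Our proofs use the resolvent in place of chaining. Seen from an arc of $\T$, each side branch acts as a point of killing whose strength is its capacity. This leads to a one-dimensional Schr\"odinger equation with a subordinator as potential, for which the use of a Riccati variable goes back to Frisch and Lloyd \cite{FL}. The passage from Laplace transforms of hitting times to large deviations is familiar from random walks in random environment, as in \cite{CGZ}. The main new estimates are the two-sided exponential tail of the capacity (Lemma \ref{captail}) and an exponential lower tail for the on-diagonal heat kernel (Lemma \ref{trap}).

Section \ref{prelim} lists the known facts that we use, and Section \ref{volsec} proves Theorem \ref{volume}. Section \ref{ressec} contains deterministic resolvent inequalities, and Section \ref{tailsec} the probabilistic estimates. Theorems \ref{main}, \ref{varadhan} and \ref{local} are proved in Sections \ref{globalsec}, \ref{varsec} and \ref{localsec} respectively.

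\section{Preliminaries}\label{prelim}

By a tree we mean a compact real tree $(\T,\dT)$ with a finite non-atomic measure $\mu$ of full support, and usually with a root $\rho$. Its mass is $\tau:=\mu(\T)$ and its height is $h:=\sup_x\dT(\rho,x)$. The arc from $x$ to $y$ is $[[x,y]]$. The projection of a point onto a closed connected set is the nearest point of that set.

\subsection{Continuum random tree}\label{crt}

Let $n$ be the It\^o measure of positive Brownian excursions, viewed as a measure on rooted trees and normalised by $n(h>a)=1/a$. Then $n(1-e^{-\lambda\tau})=\sqrt{2\lambda}$. The next three properties can be found in \cite{RY}, Chapter XII, and \cite{DLG}. They are also recalled in \cite{CroydonCRT}.

\emph{Scaling.} Let $\Theta_r$ multiply distances by $r$ and masses by $r^2$. Then $n(F(\Theta_r\T))=r\,n(F(\T))$. Given $\tau$, the tree $\Theta_{\tau^{-1/2}}\T$ is distributed as the CRT.

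\emph{Re-rooting and Bismut's decomposition.} Take a Poisson measure $\sum_i\delta_{(b_i,\T_i)}$ with intensity $2\,db\,n(d\T)$, $b\in\mathbb{R}$. For a compact interval $I$, let $\Sp(I)$ be the tree obtained by grafting $\T_i$ onto $I$ at $b_i$ for each $b_i\in I$. The interval itself has no mass. Write $\Sp_a:=\Sp([0,a])$, rooted at $0$. Then $\Theta_r\Sp_a$ has the law of $\Sp_{ra}$, and for measurable $F\geq0$,
\begin{gather}
n\Big(\tau^{-1}\int F(\T,x)\,\mu(dx)\Big)=n(F(\T,\rho)),\label{reroot}\\
n\Big(\tau^{-1}\iint F(\T,x,y)\,\mu(dx)\mu(dy)\Big)=2\int_0^\infty\EE F(\Sp_a,0,a)\,da.\label{bismut}
\end{gather}

\emph{Branching.} The subtrees above level $a$ are the closures of the components of $\{x:\dT(\rho,x)>a\}$, each rooted at its point of height $a$. Under $Q_a:=n(\cdot\,|\,h>a)$, the local time $l^a$ at level $a$ is exponential with mean $a$, and is determined by the part of the tree below that level. Given this part, the subtrees above level $a$ form a Poisson measure with intensity $l^an$. In particular, if $n(A)=q<\infty$ and $k\geq1$, then
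\begin{equation}\label{geom}
n(\text{at least $k$ subtrees above level $a$ belong to $A$})=\frac1a\left(\frac{aq}{1+aq}\right)^k.
\end{equation}

We iterate the branching property as follows. Fix a width $H>0$ and suppose that $h>H$. The tree $\T$ is called a \emph{cell}. The \emph{children} of a cell are those of its subtrees above level $H$ whose height exceeds $H$, and they are again cells. The \emph{layer} of a cell is its part below level $H$. Heights in a cell are measured from its own root. Under $Q_H$, given the layer, the number of children and the mass outside the children, the children are independent with law $Q_H$. So the cells form a critical Galton--Watson tree, and their layers, in breadth-first order, can be extended to an i.i.d.\ sequence.

We also use the formula (see \cite{DW}, Section 2.1, where the normalisation differs)
\begin{equation}\label{tanh}
n\big(1-e^{-\lambda\mu(B(\rho,r))}\big)=\sqrt{2\lambda}\tanh(r\sqrt{2\lambda}).
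\end{equation}
The right-hand side is analytic near $\lambda=0$, so $n(e^{\theta\mu(B(\rho,r))}-1)<\infty$ for small $\theta>0$. Finally, Theorems 1.2 and 1.3 of \cite{CroydonCRT} imply that, $n$-a.e.,
\begin{gather}
\mu(B(x,r))=r^{2+o(1)}\quad\text{as $r\to0$, uniformly in $x$,}\label{crude}\\
\liminf_{r\to0}\,r^{-2}(\ln\ln r^{-1})\,\mu(B(x,r))=2\quad\text{for $\mu$-a.e.\ $x$.}\label{localvol}
\end{gather}

\subsection{Brownian motion on a tree}

For the following facts see \cite{KigDen}, \cite{KigMem}, \cite{AEW} and \cite{FOT}. Let $\mathcal{F}$ be the space of continuous functions on a tree $\T$ that are absolutely continuous along arcs and satisfy $\En(f,f):=\int|\nabla f|^2<\infty$. Integrals of gradients are taken with respect to length measure. This is the resistance form of $\dT$ used in \cite{CroydonCRT}, and is twice the form of \cite{AEW}. The energy of $f$ on $[[x,y]]$ is at least $(f(x)-f(y))^2/\dT(x,y)$.

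Brownian motion $(X_t,P_x)$ is the diffusion associated with $(\En,\mathcal{F})$ on $L^2(\mu)$. It hits each point $y$ at an almost surely finite time $T_y$. It has a jointly continuous density
\[p_t(x,y)=\sum_ie^{-\nu_it}\varphi_i(x)\varphi_i(y),\]
where $\nu_i\geq0$ and the $\varphi_i$ are orthonormal. In particular, $p_t(x,x)$ is non-increasing in $t$.

For $s>0$, the resolvent density $g_s(x,y):=\int_0^\infty e^{-st}p_t(x,y)dt$ is the reproducing kernel of $\En_s(f,f):=\En(f,f)+s\int f^2d\mu$. Define
\[\Capa_s(A):=\inf\{\En_s(f,f):f\in\mathcal{F},\ f|_A=1\}.\]
Then $\Capa_s(\{y\})=1/g_s(y,y)$, and the minimiser is $x\mapsto g_s(x,y)/g_s(y,y)=E_xe^{-sT_y}$. The two quantities we work with are
\[K_s(\T):=\Capa_s(\{\rho\}),\qquad\Lambda_s(x,y):=-\ln E_xe^{-sT_y}.\]
We write $K:=K_1$ and put
\begin{equation}\label{gamma}
\gamma:=\lim_{a\to\infty}\EE K(\Sp_a).
\end{equation}
The limit exists by Lemma \ref{lyap}.

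\subsection{Other notation and conventions}

The letters $c,C$ denote deterministic constants in $(0,\infty)$ that may change from line to line, and $f\asymp g$ means $cg\leq f\leq Cg$.

The map $\Theta_r$ multiplies times by $r^3$ and heat kernels by $r^{-2}$, and $K_s(\Theta_r\T)=r^{-1}K_{sr^3}(\T)$. It preserves $v$ and $t^{2/3}p_t$, and changes $L$ by an additive constant. It therefore suffices to prove the theorems for $n$-almost every tree, and this is what we do.

\section{Volume results}\label{volsec}

By (\ref{tanh}) and the exponential formula for Poisson measures, the volume of $B(0,r)$ in $\Sp_a$, $a\geq r$, has Laplace transform $\cosh(r\sqrt{2\lambda})^{-2}$. It is thus distributed as $r^2V$, where $V$ is the sum of two independent exit times of linear Brownian motion from $(-1,1)$. The classical tails of these exit times give, as $\lambda\to\infty$,
\[\ln\PP(V>\lambda)\sim-\pi^2\lambda/8,\qquad\ln\PP(V<1/\lambda)\sim-2\lambda.\]
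Given $\alpha>0$ and $r\in(0,1)$, call $x$ \emph{thick} if $\mu(B(x,r))>8\alpha\pi^{-2}r^2\ln r^{-1}$, and \emph{thin} if $\mu(B(x,r))<2r^2/(\alpha\ln r^{-1})$. For $a\geq r$, each of the points $0$ and $a$ of $\Sp_a$ is thick with probability $r^{\alpha+o(1)}$, and thin with probability $r^{\alpha+o(1)}$.

\begin{proof}[Proof of Theorem \ref{volume}]
Fix $\eps\in(0,1)$ and let $r$ run through the sequence $(1+\eps)^{-j}$.

Suppose first that $\alpha>\alpha'>2$, and fix $H>0$. Consider the pairs $(x,y)$ with $x$ thick or thin and $\dT(x,y)\in[H,2H]$. By (\ref{bismut}), Markov's inequality and Borel--Cantelli, $n$-a.e.\ these pairs have $\mu\otimes\mu$-measure at most $r^{\alpha'}$ for small $r$. If $4H<\diam\T$, then for every $x$ the set $\{y:\dT(x,y)\in[H,2H]\}$ contains a ball of radius $H/2$, so its measure is bounded below uniformly in $x$. Hence the set of thick or thin points has measure $O(r^{\alpha'})$. By (\ref{crude}), it eventually contains no ball of radius $\eps r$. So, for small $r$ and every $x$,
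\[\mu(B(x,(1-\eps)r))\leq\frac{8\alpha}{\pi^2}r^2\ln r^{-1},\qquad\mu(B(x,(1+\eps)r))\geq\frac{2r^2}{\alpha\ln r^{-1}}.\]

Now suppose that $\alpha<\alpha'<\alpha''<2$. We show that thick points exist for all small $r$ in the sequence. The proof for thin points is identical. Use cells of width $3r$, and let $Y$ be the measure of the set of thick points of a cell with height in $(r,2r)$. The ball of radius $r$ about such a point lies in the layer of the cell, and is the same in the cell as in $\T$.

For $a\in(3r/2,2r)$, the trees grafted on $[0,a-r]$ in $\Sp_a$ are independent of $B(a,r)$. One of them has height greater than $3r$ with probability at least $1-e^{-1/3}$. So (\ref{reroot}) and (\ref{bismut}) give
\[Q_{3r}(Y)=6r\int_r^{2r}\PP(a\text{ is thick in }\Sp_a,\ h(\Sp_a)>3r)\,da\geq r^{2+\alpha+o(1)}.\]
Also $Y\leq\mu(B(\rho,3r))$, whose norm in $L^k(Q_{3r})$ is $C_kr^2$ for each $k$. H\"older's inequality with $k$ large gives $Q_{3r}(Y>0)\geq r^{\alpha'}$ for small $r$. Consequently
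\[n\big(\text{there are at least $r^{-\alpha''}$ cells, and all have $Y=0$}\big)\leq(3r)^{-1}\exp(-r^{\alpha'-\alpha''}),\]
which is summable along the sequence. The balls of radius $7r$ about the roots of the cells cover $\T$. By (\ref{crude}), there are therefore at least $r^{-\alpha''}$ cells for small $r$, and Borel--Cantelli shows that thick points exist.

To finish, interpolate between the radii by monotonicity, and let $\eps\to0$ and $\alpha\to2$.
\end{proof}

\section{Resolvent properties}\label{ressec}

In this section $\T$ is an arbitrary tree. A \emph{branch} at $z$ is the closure of a component of $\T\setminus\{z\}$, rooted at $z$. A family of branches \emph{points away from} $x$ if the corresponding components are disjoint and do not contain $x$.

\begin{lem}\label{series}
(a) For all $x\in\T$ and $r,s>0$, we have $g_s(x,x)\leq r+1/(s\mu(B(x,r)))$. In particular, $K(\T)\geq1/(h+\tau^{-1})$.

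(b) If the branches $\T_i$ point away from $x$, and their roots $z_i$ satisfy $\dT(x,z_i)\leq r$, then $g_s(x,x)\leq r+1/\sum_iK_s(\T_i)$.
\end{lem}

\begin{proof}
Let $f(x)=1$. For (a), put $m:=\inf_{B(x,r)}|f|$ and $A:=s\mu(B(x,r))$. For (b), put $m:=\inf_i|f(z_i)|$ and $A:=\sum_iK_s(\T_i)$, and note that the arcs $[[x,z_i]]$ meet the branches only at their roots. In both cases
\[\En_s(f,f)\geq r^{-1}(1-m)_+^2+Am^2\geq(r+A^{-1})^{-1}.\qedhere\]
\end{proof}

Given $x\neq y$ at distance $d$, let $z_b$ be the point of $[[x,y]]$ at distance $b$ from $x$. Define $\pi:\T\to[0,d]$ by letting $z_{\pi(w)}$ be the projection of $w$ onto this arc. Let $\T(b):=\{\pi\leq b\}$, rooted at $z_b$.

\begin{lem}\label{riccati}
For $s>0$ the following hold.

(a) $\Lambda_s(x,y)=\int_0^dK_s(\T(b))\,db$.

(b) $\Lambda_s(x,y)^2\leq d\,\Capa_s([[x,y]])\leq ds\tau$.

(c) Suppose that $[[x,y]]$ contains $m$ non-overlapping sub-arcs of length $2\ell$. Suppose also that, for each of them, the side branches rooted in the half nearer to $x$ satisfy $\sum K_s(\T_i)\geq1/\ell$. Then $\Lambda_s(x,y)\geq m/3$.
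\end{lem}

\begin{proof}
Let $u(w):=E_we^{-sT_y}$. This function is continuous and strictly positive, and $\En_s(u,f)=f(y)/g_s(y,y)$ for all $f\in\mathcal{F}$. Write $U(b):=u(z_b)$.

(a) For $0<b<d$, the restriction of $u$ to $\T(b)$ minimises $\En_s$ on that tree, given its value at $z_b$. Its $\En_s$-energy there is thus $\Gamma(b):=U(b)^2K_s(\T(b))$. If $\chi\in C^1[0,d]$ and $\chi(d)=0$, then
\[0=\En_s(u,u\cdot(\chi\circ\pi))=\int_{[0,d)}\chi\,d\Gamma+\int_0^dUU'\chi'\,db=\int_0^d(UU'-\Gamma)\chi'\,db.\]
Here $d\Gamma$ is the image under $\pi$ of the $\En_s$-energy measure of $u$. Hence $(\ln U)'(b)=K_s(\T(b))$ for a.e.\ $b$, and we integrate.

(b) Let $f=1$ on $[[x,y]]$. The classical Picone identity gives
\[0\leq\En_s(u,f^2/u)=\En_s(f,f)-\int|\nabla f-f\nabla\ln u|^2\leq\En_s(f,f)-\int_0^d((\ln U)')^2\,db.\]
The first inequality of (b) follows by Cauchy--Schwarz. For the second, take $f\equiv1$.

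(c) If $z_b$ lies in the far half of one of the sub-arcs, then Lemma \ref{series}(b), applied in $\T(b)$, gives $K_s(\T(b))\geq1/(3\ell)$. Now use (a).
\end{proof}

The next lemma turns resolvent bounds into heat kernel bounds.

\begin{lem}\label{convert}
Let $x,y\in\T$ and $s,t>0$.

(a) $s\big(g_s(x,x)-e\,g_{1/t}(x,x)\big)\leq p_t(x,x)\leq t^{-1}g_{1/t}(x,x)$.

(b) $|p_t(x,x)^{1/2}-p_t(y,y)^{1/2}|\leq(\dT(x,y)/t)^{1/2}$.

(c) $p_t(x,y)\geq P_x(T_y<t)\,p_t(y,y)$. If $\Lambda_s(x,y)\leq st-1$, then $p_t(x,y)\geq e^{-st}p_t(y,y)$.

(d) Suppose $st\geq2$, and let $G:=g_s(x,x)\vee g_s(y,y)$. For $\delta\in(0,1]$ and integers $k\geq1$,
\begin{equation}\label{fine}
p_t(x,y)\leq sG\left(\delta^k+k2^{k-1}\delta^{-1}e^{(1+\delta)st-\Lambda_s(x,y)}\right).
\end{equation}
Moreover,
\begin{equation}\label{rough}
p_t(x,y)\leq2sG\,e^{st-\Lambda_s(x,y)/2}.
\end{equation}
\end{lem}

\begin{proof}
(a) By monotonicity, $g_s(x,x)\leq\int_0^tp_u(x,x)du+s^{-1}p_t(x,x)$, and the integral is at most $e\,g_{1/t}(x,x)$. The upper bound follows from $e^{-\nu t}\leq(1+\nu t)^{-1}$.

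(b) If $\|f\|_{L^2(\mu)}=1$, then $\int p_{t/2}(\cdot,w)f(w)\mu(dw)$ has energy at most $\sup_\nu\nu e^{-\nu t}\leq1/t$. By duality, $\|p_{t/2}(x,\cdot)-p_{t/2}(y,\cdot)\|_2^2\leq\dT(x,y)/t$. It remains to note that $\|p_{t/2}(x,\cdot)\|_2^2=p_t(x,x)$.

(c) Inverting $g_s(x,y)=g_s(y,y)E_xe^{-sT_y}$ gives $p_t(x,y)=E_x(p_{t-T_y}(y,y);T_y<t)$ for a.e.\ $t$. This proves the first claim for a.e.\ $t$, and for all $t$ by left-continuity. For the second, use $P_x(T_y<t)\geq e^{-\Lambda_s(x,y)}-e^{-st}$.

(d) Write $f(u):=p_u(x,y)$. Since $t/2\geq1/s$, part (a) shows that $p_{t/2}(x,x)$ and $p_{t/2}(y,y)$ are at most $sG$. For $0<\eta\leq\delta t/k$ and $\nu\geq0$ we have $(1-e^{-\nu\eta})^ke^{-\nu t/2}\leq(k\eta/t)^k\leq\delta^k$. So, by Cauchy--Schwarz,
\[\Big|\sum_{j=0}^k(-1)^j\binom kjf(t+j\eta)\Big|=\Big|\sum_ie^{-\nu_it}(1-e^{-\nu_i\eta})^k\varphi_i(x)\varphi_i(y)\Big|\leq\delta^ksG.\]
Isolate the term $j=0$ and average over $\eta\in(0,\delta t/k)$. As $f\geq0$, we get
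\[f(t)\leq\delta^ksG+\frac{k2^k}{\delta t}\int_t^{(1+\delta)t}f(u)\,du\leq\delta^ksG+\frac{k2^k}{\delta t}e^{(1+\delta)st}g_s(x,y).\]
Since $g_s(x,y)\leq Ge^{-\Lambda_s(x,y)}$ and $1/t\leq s/2$, this gives (\ref{fine}). For (\ref{rough}), take $k=1$ and $\delta=e^{st-\Lambda_s(x,y)/2}$ if this number is at most $1$. Otherwise use $p_t(x,y)\leq sG$.
\end{proof}

\section{Tail estimates}\label{tailsec}

We first show that the capacity has a tail of exponential order. The lower bound is what produces the exponent $-1$ in our theorems. Its proof is a doubling construction; a hierarchical construction in a similar spirit is used for long-range percolation in \cite{FHK}.

\begin{lem}\label{captail}
There is $\theta>0$ such that $n(e^{\theta K}-1)<\infty$. Moreover, $n(K\geq\lambda)\geq e^{-C\lambda}$ for all $\lambda\geq1$.
\end{lem}

\begin{proof}
Let $N$ be the number of subtrees above level $1/2$ with height at least $1/2$. Let $A$ be the union of $\{\rho\}$ and the arcs from $\rho$ to their roots. Put $f:=1-2\dT(\rho,\cdot)$ on $A$, and extend $f$ to $\T$ by projection onto $A$. Then $0\leq f\leq1$, $\En(f,f)\leq2N$, and $f$ vanishes outside $B(\rho,1)$. Hence $K\leq2N+\mu(B(\rho,1))$. The first claim follows from (\ref{geom}), (\ref{tanh}) and the inequality $2(e^{a+b}-1)\leq(e^{2a}-1)+(e^{2b}-1)$.

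For the second, put $a_j:=4^{-j-1}$ and define
\[\lambda_0:=1,\qquad\frac1{\lambda_{j+1}}:=a_j+\frac1{2\lambda_j}.\]
Then $2^{j+1}/\lambda_{j+1}=2^{-j-1}+2^j/\lambda_j$, so $\lambda_j\geq2^{j-1}$. Let $q_j:=1\wedge n(K\geq\lambda_j)$. By Lemma \ref{series}(a), $n(K\geq1)\geq n(h\leq1/2,\tau\geq2)>0$, so $q_0>0$. If two subtrees above level $a_j$ have $K\geq\lambda_j$, then $K(\T)\geq\lambda_{j+1}$ by Lemma \ref{series}(b). So (\ref{geom}) gives $q_{j+1}\geq a_jq_j^2/4$, that is,
\[2^{-j-1}\ln q_{j+1}^{-1}\leq2^{-j}\ln q_j^{-1}+2^{-j-1}(j+2)\ln4.\]
The last terms are summable. Hence $n(K\geq2^{j-1})\geq e^{-C2^j}$ for all $j$, and the claim follows by monotonicity.
\end{proof}

For an interval $I$, set $\mathcal{K}(I):=\sum_{b_i\in I}K(\T_i)$. This is $\Capa_1(I)$ in the tree $\Sp(I)$. By Lemma \ref{captail},
\begin{equation}\label{expmom}
\EE e^{\theta\mathcal{K}(I)}=\exp\big(2|I|\,n(e^{\theta K}-1)\big)=e^{C|I|}.
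\end{equation}
Let $\Lambda(a)$ denote $\Lambda_1(0,a)$ in $\Sp_a$. By scaling, $\Lambda_s(0,a)$ in $\Sp_a$ has the law of $\Lambda(as^{1/3})$.

\begin{lem}\label{crossing}
For all $a>0$ and $\lambda\geq1$, with probability at least $1-2e^{-\lambda}$,
\[c\min\{a,(a^3/\lambda)^{1/2}\}-1\leq\Lambda(a)\leq C\big(a+(a\lambda)^{1/2}\big).\]
\end{lem}

\begin{proof}
By (\ref{expmom}), $\mathcal{K}([0,a])\leq C(a+\lambda)$ with probability at least $1-e^{-\lambda}$. Lemma \ref{riccati}(b) then gives the upper bound.

For the lower bound, let $c_0:=n(h\leq1,\tau\geq1)\in(0,\infty)$. For $\eps\leq1$, the set $\{h\leq\eps,\tau\geq\eps^2\}$ has $n$-measure $c_0/\eps$, and $K\geq\eps^2/2$ on it by Lemma \ref{series}(a). The number of such trees grafted on an interval $I$ of length $\ell$ is Poisson with mean $2c_0\ell/\eps$. It is at least $c_0\ell/\eps$ with probability at least $1-e^{-c_0\ell/(4\eps)}$. Taking $\eps=2/(c_0\ell^2)$, we obtain, for large $\ell$,
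\[\PP(\mathcal{K}(I)<1/\ell)\leq e^{-c\ell^3}.\]
Cut $[0,a]$ into $m$ intervals of length $2\ell=a/m$, and call one of them good if its left half $I$ has $\mathcal{K}(I)\geq1/\ell$. If $\ell$ exceeds a large constant, the probability that fewer than $m/2$ are good is at most
\[2^me^{-c\ell^3m/2}\leq e^{-c'a^3/m^2}.\]
Outside this event $\Lambda(a)\geq m/6$, by Lemma \ref{riccati}(c). Take $m:=\lfloor c''\min\{a,(a^3/\lambda)^{1/2}\}\rfloor$ with $c''$ small. If $m=0$ there is nothing to prove.
\end{proof}

\begin{lem}\label{lyap}
The limit (\ref{gamma}) exists in $(0,\infty)$. For each $\eps>0$ there is $C_\eps$ such that, for all $a>0$ and $\lambda\geq1$,
\[\PP\big(|\Lambda(a)-\gamma a|>\eps a+C_\eps\lambda\big)\leq8e^{-\lambda}.\]
\end{lem}

\begin{proof}
Let $J_m(b)$ be the value of $K$ for the tree $\Sp([b-m,b])$ rooted at $b$. Then $0<J_m(b)\leq\mathcal{K}([b-m,b])$, and $\Lambda(a)=\int_0^aJ_b(b)db$ by Lemma \ref{riccati}(a). For $m'\geq m$,
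\begin{equation}\label{memory}
J_m(b)\leq J_{m'}(b)\leq J_m(b)+1/m.
\end{equation}
The first inequality follows by restricting test functions. For the second, let $f$ be the minimiser for $J_m(b)$. Let $\chi$ increase linearly from $0$ to $1$ along $[b-m,b]$ and be constant on the grafted trees. Then $f\wedge\chi$, extended by zero, has $\En_1$-energy at most $J_m(b)+1/m$.

By reflection, $\gamma_m:=\EE J_m(b)$ equals $\EE K(\Sp_m)$. By (\ref{expmom}) and (\ref{memory}), it increases to a limit $\gamma\in(0,\infty)$, and $\gamma-\gamma_m\leq1/m$.

Fix $m$. Put $\xi_i:=\int_{(i-1)m}^{im}J_m(b)db$ and $N:=\lfloor a/m\rfloor$. By (\ref{memory}),
\[\sum_{i=2}^N\xi_i\leq\Lambda(a)\leq\sum_{i=1}^{N+1}\xi_i+\frac am.\]
The $\xi_i$ with $i$ of a given parity are i.i.d., with mean $m\gamma_m$ and a finite exponential moment. For some $\theta_m>0$ we therefore have $\EE\exp\{\pm\theta_m(\xi_1-m\gamma_m)\}\leq e^{\theta_m}$. So a sum of $k$ of them differs from its mean by more than $k+\lambda/\theta_m$ with probability at most $2e^{-\lambda}$. Apply this to the odd and even parts of the two sums above. With probability at least $1-8e^{-\lambda}$ we get $|\Lambda(a)-\gamma a|\leq2a/m+C_m\lambda$. Now take $m=2/\eps$.
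\end{proof}

For the on-diagonal lower bound we use the usual Cauchy--Schwarz argument, as in \cite{BK} and \cite{CroydonCRT}. We apply it to a random domain that the process is slow to leave, in place of a ball.

\begin{lem}\label{trap}
For all $t>0$, $H\geq Ct^{1/3}$ and $\lambda\geq1$,
\[n\big(p_t(\rho,\rho)<t^{-2/3}\lambda^{-1},\ h>H\big)\leq CH^{-1}e^{-c\lambda}.\]
\end{lem}

\begin{proof}
Work under $Q_1$, which is the restriction of $n$ to $\{h>1\}$, with cells of width $1$. Call a cell a \emph{barrier} if
\begin{itemize}
\item[(i)] all arcs from its root to its level $1$ pass through a single point $z$ of height $1/2$, and
\item[(ii)] Brownian motion started at $z$ stays in $B(z,1/2)$ up to time $t_*$ with probability at least $1/2$.
\end{itemize}
The ball $B(z,1/2)$ lies in the layer of the cell, and is the same in the cell as in $\T$. It determines the process killed on leaving it. So being a barrier is a property of the layer. By (\ref{geom}), (i) has probability $1/2$. As the process has continuous paths, we can fix $t_*>0$ so small that a cell is a barrier with positive probability.

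Call a cell \emph{active} if none of its strict ancestors is a barrier. Let $D$ be the closed set that remains when the children of the active barriers are removed from $\T$, keeping their roots. The process started at $\rho$ cannot leave $D$ before it hits the point $z$ of an active barrier, and for each such point $B(z,1/2)\subseteq D$. The strong Markov property gives $P_\rho(X_{t_*}\in D)\geq1/2$. By Cauchy--Schwarz,
\begin{equation}\label{cs}
p_{2t_*}(\rho,\rho)\geq\frac1{4\mu(D)}.
\end{equation}

Give a cell with $\xi$ children the weight $w:=2+\xi+(\text{its mass outside its children})$. Let $Z$ be the total weight of the active cells, so that $\mu(D)\leq Z$. The mass in $w$ lies within distance $2$ of the root of the cell, so $w$ has a finite exponential moment by (\ref{geom}) and (\ref{tanh}). Put $\xi':=0$ for a barrier and $\xi':=\xi$ otherwise. Then
\[Z=w+\sum_{i=1}^{\xi'}Z_i,\]
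where the $Z_i$ are independent copies of $Z$, independent of $(w,\xi')$. Moreover,
\[Q_1(\xi')=Q_1(l^1;\ \T\text{ is not a barrier})<Q_1(l^1)=1.\]
We can thus choose a small $\beta>0$ with $Q_1(e^{\beta\xi'})<e^\beta$, and then $\theta>0$ with $Q_1(e^{\theta w+\beta\xi'})\leq e^\beta$. Induction on the number of generations counted in $Z$, followed by monotone convergence, gives $Q_1(e^{\theta Z})\leq e^\beta$.

The height of $D$ is at most $Z$, and at most $Z$ cells were removed. Given the genealogy, layers and weights of the active cells, the removed cells have law $Q_1$. The conditional probability that $h>H$ is therefore at most $\mathbf{1}_{\{Z>H/2\}}+2Z/H\leq4Z/H$. With (\ref{cs}), this gives, for $H\geq1$ and $\lambda>0$,
\[n\big(p_{2t_*}(\rho,\rho)<\lambda^{-1},\ h>H\big)\leq4H^{-1}Q_1(Z;\,Z>\lambda/4)\leq CH^{-1}e^{-c\lambda}.\]
The lemma follows on scaling by $\Theta_r$ with $r^3=t/(2t_*)$.
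\end{proof}

\section{Global heat kernel bounds}\label{globalsec}

We first make the estimates of Section \ref{tailsec} uniform over the tree.

\begin{propn}\label{uniform}
Let $\eps>0$. Then $n$-a.e., for all large $s$ and all $x,y\in\T$, with $R:=\dT(x,y)s^{1/3}$,
\begin{gather}
g_s(x,x)\leq2(s^{-1}\ln s)^{1/3},\label{u1}\\
p_{1/s}(x,x)\geq c\,s^{2/3}/\ln s,\label{u2}\\
c\min\{R,(R^3/\ln s)^{1/2}\}-2\leq\Lambda_s(x,y)\leq C\big(R+(R\ln s)^{1/2}\big)+1,\label{u3}\\
|\Lambda_s(x,y)-\gamma R|\leq\eps R+C_\eps\ln s.\label{u4}
\end{gather}
\end{propn}

\begin{proof}
Let $r:=(s^{-1}\ln s)^{1/3}$. By Theorem \ref{volume}, $\mu(B(x,r))\geq r^2/\ln s$ for large $s$. Lemma \ref{series}(a) gives (\ref{u1}).

For the other bounds, first let $s$ be an integer. By (\ref{crude}), for large $s$ every ball of radius $s^{-3}$ has measure at least $s^{-9}$.

Let $A_s$ be the set of $x$ with $p_{1/s}(x,x)<c_1s^{2/3}/\ln s$, and fix $H>0$. If $\diam\T>2H$, then $\T$ has height greater than $H$ from every root. For $c_1$ small and $s$ large, (\ref{reroot}) and Lemma \ref{trap} therefore give
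\[n\big(\tau^{-1}\mu(A_s);\ \diam\T>2H\big)\leq CH^{-1}s^{-20}.\]
Multiply by $s^{18}$ and sum over $s$. Since $H$ is arbitrary, $\mu(A_s)=o(s^{-18})$, $n$-a.e. So every point is eventually within distance $s^{-3}$ of a point outside $A_s$, and Lemma \ref{convert}(b) gives (\ref{u2}).

Call a pair $(x,y)$ bad if $\Lambda_s(x,y)$ violates one of the bounds for $\Lambda(a)$ in Lemmas \ref{crossing} and \ref{lyap}, with $a=R$ and $\lambda=20\ln s$. By (\ref{bismut}), for every $H$,
\[n\big(\tau^{-1}(\mu\otimes\mu)\{(x,y)\text{ bad},\ \dT(x,y)\leq H\}\big)\leq CHs^{-20}.\]
As before, the bad pairs have measure $o(s^{-18})$. So, for large $s$, every pair $(x,y)$ admits a pair $(x',y')$ that is not bad, with $x'\in B(x,s^{-3})$ and $y'\in B(y,s^{-3})$. The strong Markov property gives $\Lambda_s(x,y)\leq\Lambda_s(x,z)+\Lambda_s(z,y)$ for all $x,y,z$. With Lemma \ref{riccati}(b), it follows that
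\[|\Lambda_s(x,y)-\Lambda_s(x',y')|\leq2\tau^{1/2}s^{-1}.\]
The values of $R$ for the two pairs differ by at most $2s^{-8/3}$. This proves (\ref{u3}) and (\ref{u4}).

Finally, $p_{1/s}(x,x)$ and $\Lambda_s(x,y)$ are monotone in $s$, and $R$ changes by $O(s^{-2/3})$ between consecutive integers. So the bounds extend to real $s$.
\end{proof}

The next lemma provides the exceptional arcs on which the bounds of Theorem \ref{main} are attained.

\begin{lem}\label{arcs}
There is a constant $\beta\in(0,1)$ such that the following hold $n$-a.e.

(a) For all small $\ell$ there is an arc of length $3\ell$ such that the points whose projection onto it is not an endpoint have total mass at most $C\ell^2/\ln\ell^{-1}$.

(b) For all large integers $s$, and all positive integers $m,\lambda$ with $m\lambda\leq\beta\ln s$, there is an arc made of $m$ consecutive pieces of length $b:=s^{-1/3}/\lambda$, each of which has a side branch with $K_s\geq1/b$ rooted in its interior.
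\end{lem}

\begin{proof}
By (\ref{bismut}), it suffices to find such arcs almost surely in the segment $[0,a]$ of $\Sp_a$, for each fixed $a>0$.

(a) The mass grafted on an interval of length $b$ has Laplace transform $e^{-2b\sqrt{2\lambda}}$. It is thus distributed as $4b^2/\mathcal{N}^2$, with $\mathcal{N}$ standard normal. It is at most $4b^2/\ln b^{-1}$ with probability $b^{1/2+o(1)}$. The segment contains $\lfloor a/b\rfloor$ disjoint open intervals of length $b$, and these are independent. By Borel--Cantelli, one of them satisfies the bound for each small $b=2^{-j}$. Choose such a $b$ in $[3\ell,6\ell)$ and pass to a sub-interval.

(b) By scaling, $n(K_s\geq\lambda s^{1/3})=s^{1/3}n(K\geq\lambda)$. So the number of trees with $K_s\geq1/b$ grafted on an interval of length $b$ is Poisson with mean $2\lambda^{-1}n(K\geq\lambda)$. By Lemma \ref{captail}, it is non-zero with probability at least $e^{-C\lambda}$. A given run of $m$ consecutive intervals therefore succeeds with probability at least $e^{-Cm\lambda}\geq s^{-1/6}$, if $\beta$ is small. There are at least $\lfloor as^{1/3}/\ln s\rfloor$ disjoint runs, so for large $s$ all of them fail with probability at most $\exp(-s^{1/7})$. This is summable over $s$ and over the at most $(\ln s)^2$ pairs $(m,\lambda)$.
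\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Throughout, $t$ is small, uniformly in $d\leq\diam\T$. In Steps 1 and 2 we take $s=w/t$ with $1\leq w\leq1/t$. Then $L\leq\ln s\leq2L$ and $R=v^{2/3}w^{1/3}$.

\medskip
\emph{Step 1: the upper bound in (\ref{supenv}).} Take $w:=2+\eps\Phi_-$ with $\eps\in(0,1)$. Then $R\geq\eps^{1/3}\Phi_-$ and $R^3/\ln s\geq\eps\Phi_-^2/2$. If $\eps$ is a small enough constant, (\ref{u3}) gives
\[\Lambda_s(x,y)\geq c\,\eps^{1/2}\Phi_--2\geq6\eps\Phi_--2.\]
By (\ref{rough}) and (\ref{u1}),
\[p_t(x,y)\leq Ct^{-2/3}L^{1/3}w^{2/3}e^{-2\eps\Phi_-}\leq Ct^{-2/3}L^{1/3}e^{-\eps\Phi_-}.\]

\medskip
\emph{Step 2: the lower bound in (\ref{infenv}).} Take $w:=A(1+\Phi_+)$. Then $R\leq A^{-2/3}w$, and
\[(RL)^{1/2}=(v^{2/5}L^{3/5})^{5/6}w^{1/6}\leq A^{-5/6}w.\]
If $A$ is a large enough constant, (\ref{u3}) gives $\Lambda_s(x,y)\leq w-1$. By Lemma \ref{convert}(c) and (\ref{u2}), $p_t(x,y)\geq ct^{-2/3}L^{-1}e^{-w}$, as required.

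\medskip
Put $\delta:=\beta/3$. If $v\geq\delta^{5/2}L$, then $\Phi_-\asymp\Phi_+\asymp v$ and $L^{4/3}\leq e^{Cv}$. In that case the two remaining inequalities follow from Steps 1 and 2, because the infimum is at most the supremum. From now on we assume $v\leq\delta^{5/2}L$. Thus $\Phi_-=v^2/L$ and $\Phi_+=v^{2/5}L^{3/5}\leq\delta L$.

\medskip
\emph{Step 3: the lower bound in (\ref{supenv}).} Let $\ell:=\max\{d,12e(tL)^{1/3}\}$, so that $\ln\ell^{-1}\geq L/4$. Take the arc of Lemma \ref{arcs}(a). The mass attached to its interior is at most $M:=C\ell^2/L$. Choose $x,y$ at distance $d$ in its middle third. Consider the function that equals $1$ on the middle third, decreases linearly to $0$ along the outer thirds, and is extended by projection. It shows that, for all $s>0$,
\begin{equation}\label{tent}
\Capa_s(\{y\})\leq\Capa_s([[x,y]])\leq2\ell^{-1}+sM.
\end{equation}
With $s=1/(\ell M)$ this gives $g_s(y,y)\geq\ell/3$. By (\ref{u1}), $e\,g_{1/t}(y,y)\leq\ell/6$. So Lemma \ref{convert}(a) yields $p_t(y,y)\geq1/(6M)$.

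Next put $q:=\ell M/t$. Then $q\asymp1+\Phi_-$ and $M^{-1}\asymp t^{-2/3}L^{1/3}q^{-2/3}$. With $s=(q+4)/t$, Lemma \ref{riccati}(b) and (\ref{tent}) give
\[\Lambda_s(x,y)^2\leq2+q(q+4)\leq(st-1)^2.\]
By Lemma \ref{convert}(c),
\[p_t(x,y)\geq\frac{e^{-q-4}}{6M}\geq ct^{-2/3}L^{1/3}e^{-C\Phi_-}.\]

\medskip
\emph{Step 4: the upper bound in (\ref{infenv}).} Fix $\eps\in(0,1)$ with $\delta\eps^{1/3}\geq72\eps$, and put
\[\Psi:=1\vee\Phi_+,\quad s:=\Big\lceil\frac{2+\eps\Phi_+}t\Big\rceil,\quad\lambda:=\Big\lfloor\frac{\delta L}\Psi\Big\rfloor,\quad b:=\frac{s^{-1/3}}\lambda,\quad m:=\Big\lfloor\frac db\Big\rfloor+1.\]
Since $\Psi\leq\delta L$, we have $\lambda\geq1$ and $\lambda\geq\delta L/(2\Psi)$. Also $st\leq3+\eps\Phi_+\leq4\Psi$. From the identity $d/b=\lambda L^{-1}\Phi_+^{5/3}(st)^{1/3}$ we obtain
\[\tfrac12\delta\eps^{1/3}\Phi_+-1\leq d/b\leq2\delta\Psi.\]
Hence $m\lambda\leq3\delta L\leq\beta\ln s$, and Lemma \ref{arcs}(b) provides an arc of length $mb>d$. Let $x$ be one of its endpoints, and let $y$ be its point at distance $d$ from $x$.

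Each of $x,y$ is within distance $b$ of the root of a side branch with $K_s\geq1/b$. So $g_s(x,x)\vee g_s(y,y)\leq2b$, by Lemma \ref{series}(b). Lemma \ref{riccati}(c) with $\ell=b$ gives
\[\Lambda_s(x,y)\geq\tfrac13\lfloor d/(2b)\rfloor\geq\tfrac1{12}\delta\eps^{1/3}\Phi_+-1\geq6\eps\Phi_+-1.\]
Inserting these bounds into (\ref{rough}), we conclude that
\[p_t(x,y)\leq4sb\,e^{4-2\eps\Phi_+}\leq Ct^{-2/3}L^{-1}\Psi^{5/3}e^{-2\eps\Phi_+}\leq Ct^{-2/3}L^{-1}e^{-\eps\Phi_+}.\qedhere\]
\end{proof}

\section{Off-diagonal asymptotics}\label{varsec}

The upper bound below comes from (\ref{fine}). The lower bound comes from the standard exponential tilting argument of large deviation theory.

\begin{proof}[Proof of Theorem \ref{varadhan}]
Fix a tree for which Theorem \ref{main} holds, and for which Proposition \ref{uniform} holds for every rational $\eps>0$. Take a sequence of triples $(t,x,y)$ with $t\to0$ and $v/L\to\infty$. For fixed $\theta>0$ and $s=\theta v/t$, we have $R=\theta^{1/3}v$ and $\ln s=O(L)=o(v)$. So (\ref{u4}) gives, with $U:=T_y/t$,
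\begin{equation}\label{laplace}
v^{-1}\ln E_xe^{-\theta vU}=-v^{-1}\Lambda_s(x,y)\longrightarrow-\gamma\theta^{1/3}\qquad\text{for every }\theta>0.
\end{equation}
Let $\theta_*:=(\gamma/3)^{3/2}$, so that $\gamma\theta_*^{1/3}-\theta_*=\kappa$.

For the upper bound, fix $\eps>0$. Apply (\ref{fine}) with $s=\theta_*v/t$, $\delta=e^{-\eps v}$ and $k=\lceil\kappa/\eps\rceil$. By (\ref{u1}), $sG\leq e^{o(v)}$. Therefore
\[p_t(x,y)\leq e^{o(v)}\big(e^{-\kappa v}+e^{(\eps-\kappa)v}\big),\]
and $\limsup v^{-1}\ln p_t(x,y)\leq-\kappa$.

For the lower bound, fix $\theta>\theta_*$, so that $m:=\gamma\theta^{-2/3}/3<1$. Let $\tilde P$ be the probability measure with density proportional to $e^{-\theta vU}$ with respect to $P_x$. By (\ref{laplace}), for $|\eta|<\theta$,
\[v^{-1}\ln\tilde Ee^{\eta vU}\longrightarrow\gamma\theta^{1/3}-\gamma(\theta-\eta)^{1/3}=m\eta+O(\eta^2).\]
Markov's inequality with small $\eta$ of either sign shows that $\tilde P(|U-m|<\eps)\to1$ for every $\eps>0$. For $\eps<1-m$ it follows that
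\[P_x(U<1)\geq E_x(e^{-\theta vU})\,e^{\theta v(m-\eps)}\,\tilde P(|U-m|<\eps)=\exp\big\{v\big(\theta(m-\eps)-\gamma\theta^{1/3}+o(1)\big)\big\}.\]
Letting $\eps\to0$ and then $\theta\downarrow\theta_*$ gives $\liminf v^{-1}\ln P_x(T_y<t)\geq-\kappa$. Since $p_t(y,y)\geq1$ for small $t$ by (\ref{u2}), Lemma \ref{convert}(c) completes the proof of the first assertion.

For the uniform convergence, it suffices to consider sequences along which $t\to0$ and $d=\dT(x,y)$ converges. If the limit is positive, then $v/L\to\infty$ and the first assertion applies. If it is zero, then Theorem \ref{main} gives
\[t^{1/2}|\ln p_t(x,y)|\leq Ct^{1/2}(L+v)=C(t^{1/2}L+d^{3/2})\longrightarrow0.\qedhere\]
\end{proof}

\section{Local heat kernel bounds}\label{localsec}

By (\ref{reroot}) and (\ref{bismut}), the following are equivalent for a property of rooted trees: it holds $n$-a.e.\ at $\mu$-a.e.\ point; it holds $n$-a.e.\ at $\rho$; it holds almost surely at the root $0$ of $\Sp_a$ for a.e.\ $a$. We pass freely between these settings.

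\begin{proof}[Proof of Theorem \ref{local}]
\emph{The upper limit is finite.} Apply Lemma \ref{series}(a) and (\ref{localvol}) with $r=(t\ln L)^{1/3}$. For small $t$ we get
\begin{equation}\label{localg}
g_{1/t}(\rho,\rho)\leq2(t\ln L)^{1/3}.
\end{equation}
By Lemma \ref{convert}(a), the upper limit is at most $2$.

\medskip
\emph{The upper limit is positive.} As a process in $\ell$, the mass of $\Sp_\ell$ is distributed as the first passage time of linear Brownian motion above $2\ell$. By Khinchin's law of the iterated logarithm, there are arbitrarily small $\ell$ for which this mass is at most $M:=4\ell^2/\ln\ln\ell^{-1}$. For such $\ell$, let $s:=1/(\ell M)$. The function that decreases linearly from $1$ to $0$ along $[0,\ell]$, extended by projection, shows that $g_s(0,0)\geq\ell/2$ in $\Sp_a$. Let $t:=\eps\ell^3/\ln\ln\ell^{-1}$. If $\eps$ is a small constant, (\ref{localg}) gives $e\,g_{1/t}(0,0)\leq\ell/4$. By Lemma \ref{convert}(a),
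\[p_t(0,0)\geq1/(4M)\geq ct^{-2/3}(\ln L)^{1/3}.\]

\medskip
\emph{The lower limit is positive.} Apply Lemma \ref{trap} with $H$ fixed, $t=e^{-j}$ and $\lambda=C\ln j$, where $C$ is large. The bounds are summable in $j$. Borel--Cantelli and monotonicity in $t$ give the claim on $\{h>H\}$, and $H$ is arbitrary.

\medskip
\emph{The lower limit is finite.} For large $j$, put $s_j:=e^{3j}$, $\lambda_j:=\eps\ln j$ and $b_j:=e^{-j}/\lambda_j$. The intervals $(b_j/2,b_j]$ are disjoint. The number of trees with $K_{s_j}\geq1/b_j$ grafted on the $j$th interval is Poisson with mean $\lambda_j^{-1}n(K\geq\lambda_j)$. If $\eps$ is a small constant, Lemma \ref{captail} shows that this mean is at least $j^{-1/2}$ for large $j$. By the second Borel--Cantelli lemma, such a tree exists for infinitely many $j$. For these $j$, Lemmas \ref{series}(b) and \ref{convert}(a) give
\[p_{1/s_j}(0,0)\leq2s_jb_j\leq Cs_j^{2/3}/\ln\ln s_j.\]

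\medskip
\emph{The limits are deterministic.} For a.e.\ $a$, the tree $\Sp_a$ almost surely satisfies the upper bound in (\ref{supenv}). For $0<b<a$, let $p^b_t$ be the density of the process killed on hitting $b$. The strong Markov property gives
\[0\leq p_t(0,0)-p^b_t(0,0)\leq\sup_{u\leq t}p_u(b,0),\]
and the right-hand side tends to $0$ with $t$. Since $p^b_t(0,0)$ is determined by $\Sp_b$, both limits are almost surely determined by $\Sp_b$, for every small $b>0$. So they do not depend on $a$, and they are almost surely constant by Kolmogorov's zero--one law.
\end{proof}

\end{document}
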